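\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmrk}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Universality Theorems for Skew-Linear and Multilinear Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines which conditions a matroid can impose on the coordinates of its representations over division rings and over matrix rings. The main tool is an analogue of Higman's embedding theorem for division rings. We prove the following results:
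\begin{itemize}
\item Over division rings, a matroid can impose exactly the computably enumerable conjunctions of algebraic conditions. Over matrix rings, it can describe exactly the computably enumerable sums of algebraic families. Any two such prescriptions are met by a single matroid of rank $3$.
\item A finitely generated division ring has solvable word problem if and only if some skew-linear matroid is representable only over division rings containing it. Equivalently, it embeds in every existentially closed division ring of its characteristic.
\item There is a skew-linear matroid with no representation over a computable division ring.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

The von Staudt construction turns a finite system of polynomial equations into a matroid. Over commutative fields it leads to the universality theorems of Mac Lane and Mn\"ev. There the limits of the method are also understood: by Chevalley's theorem, the values taken by any chosen coordinates of a representation form a constructible set.

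K\"uhne, Pendavingh and Yashfe \cite{KPY23} developed the construction over division rings and over matrix rings. Their examples and undecidability results show that these settings differ from the commutative one and from each other. We determine exactly what a matroid can express in each setting, and in both at once.

\subsection{Results}
A \emph{marked matroid} is a matroid of rank $3$ with distinguished elements, from whose positions in a representation one reads off $n$ coordinates. Let $\cD(M)$ be the class of $n$-tuples in division rings that occur as these coordinates after extending the division ring. Let $\cA(M)$ be the class of $n$-tuples of matrices that occur after extending the field and taking a direct sum of copies.

A class of the first kind is \emph{effectively closed} if it is defined by a computably enumerable (c.e.) set of quantifier-free formulas. A class of the second kind is \emph{effectively generated} if it consists of the direct sums of members of a computable sequence of algebraic families. Precise definitions are in Section~\ref{sec:prelim}.

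\begin{theorem}\label{thm:main}
Let $\cD$ be a class of $n$-tuples in division rings and $\cA$ a class of $n$-tuples of matrices over fields. There is a marked matroid $M$ with $\cD(M)=\cD$ and $\cA(M)=\cA$ if and only if $\cD$ is effectively closed and $\cA$ is effectively generated.
\end{theorem}

So computability is the only restriction in either setting, and neither of the two classes constrains the other.

Mac Lane \cite{ML36} showed that a matroid can force a field of representation to contain any given number field. No linear matroid can force a transcendental element, since every linear matroid is representable over a finite field. For division rings the answer is as follows.

\begin{theorem}\label{thm:force}
For a finitely generated division ring $K$ the following are equivalent.
\begin{enumerate}
\item $K$ has solvable word problem.
\item There is a skew-linear matroid $M$ of rank $3$ such that $K$ embeds in every division ring over which $M$ is representable.
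\item $K$ embeds in every existentially closed division ring of its characteristic.
\end{enumerate}
Statements \textup{(2)} and \textup{(3)} also hold for every computable division ring $K$, finitely generated or not.
\end{theorem}

For instance, a single matroid can force a copy of the algebraic closure of $\Q$. Another can force the free skew field on two generators over $\Q$, whose word problem is solvable \cite{Coh73}.

\begin{cor}\label{cor:examples}
\begin{enumerate}
\item Some skew-linear matroid is not representable over any computable division ring.
\item Let $P\subseteq\Z$ be c.e.\ and let $Q\subseteq\Z$ have c.e.\ complement. There is a marked matroid $M$ with $n=1$ such that an integer, viewed in $\Q$, lies in $\cA(M)$ exactly when it lies in $P$, and lies in $\cD(M)$ exactly when it lies in $Q$.
\end{enumerate}
\end{cor}

These results follow from three statements which may be of independent use:
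\begin{enumerate}
\item One matroid suffices to encode a polynomial system in both settings, however degenerate its solutions are (Proposition~\ref{prop:vs}).
\item Over division rings, a c.e.\ conjunction of conditions is equivalent to one finite system (Theorem~\ref{thm:higman}). This is the analogue of Higman's theorem.
\item Over matrix rings, a c.e.\ disjunction of systems is equivalent to one finite system (Theorem~\ref{thm:matrix}).
\end{enumerate}

\subsection{Related work}
The closest earlier work is \cite{KPY23}, where skew-linearity is shown to be undecidable and a skew-linear, nonmultilinear matroid is constructed. The undecidability rests on Macintyre's theorem on the word problem for division rings \cite{Mac73}. Recognition is also undecidable for multilinear \cite{KY19}, entropic and almost multilinear \cite{KY22}, almost entropic \cite{Yas25} and algebraic \cite{BY26} matroids. These theorems encode an undecidable problem, but do not describe all that can be encoded.

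For groups, the implication (1)$\Rightarrow$(3) of Theorem~\ref{thm:force} is due to B.~H.~Neumann \cite{Neu73} and Simmons \cite{Sim73}, and uses Higman's embedding theorem \cite{Hig61}. Macintyre \cite{Mac72} proved (3)$\Rightarrow$(1) by a general method that covers division rings. We have not found (1)$\Rightarrow$(3) for division rings in the literature.

Several ingredients are borrowed. Section~\ref{sec:div} combines Higman's theorem for groups with Cohn's free fields, Mihailova's action of a product of free groups \cite{Mih58}, and a linear version of Higman's rope trick. Removing accidental dependencies by generic parameters is a familiar step in proofs of Mn\"ev's theorem \cite{Mne88,LV13}; for matrices see \cite{KY19,KY22}. Using finiteness to make a machine halt, as we do in Section~\ref{sec:mat}, goes back to Trakhtenbrot, and for groups to Slobodskoi \cite{Slo81}.

\subsection{Outline of the paper}
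Section~\ref{sec:prelim} contains the definitions and the easy direction of Theorem~\ref{thm:main}. Section~\ref{sec:vs} gives the von Staudt construction. Sections~\ref{sec:div} and~\ref{sec:mat} treat division rings and matrices. In Section~\ref{sec:proofs} we prove the results stated above.

\section{Marked matroids and their realization classes}\label{sec:prelim}

\subsection{Representations}
A \emph{coefficient ring} is a division ring or a ring $M_c(\F)$ with $\F$ a field and $c\ge1$. Our matroids are simple and of rank $3$. A \emph{representation} of $M$ over a coefficient ring $A$ assigns to each element $e$ a column $\rho(e)\in A^3$ so that:
\begin{enumerate}
\item[(R1)] for each basis $\{e,f,g\}$, the matrix with columns $\rho(e),\rho(f),\rho(g)$ is invertible;
\item[(R2)] for each circuit $\{e,f,g\}$, we have $\rho(g)\in\rho(e)A+\rho(f)A$.
\end{enumerate}
For a division ring this is a skew-linear representation. For $M_c(\F)$ it is a multilinear representation of order $c$ written in block columns \cite[Section 2]{KPY23}.

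Fix $n\ge 1$. A \emph{marking} of $M$ consists of distinct collinear elements $X,Y,S_0,\dots,S_{3n}$ and an element $O$ off their line. By a change of basis and by scaling columns, every representation can be \emph{normalized} so that
\[
\rho(O)=(1,0,0),\quad \rho(X)=(0,1,0),\quad \rho(Y)=(0,0,1),\quad \rho(S_h)=(0,1,m_h),\quad m_0=1 .
\]
The slopes $m_h$ are determined up to simultaneous conjugation. The \emph{marked tuple} of a normalized representation is $\bar x=(x_1,\dots,x_n)$, where
\begin{equation}\label{eq:marked}
x_i=m_{3i-2}+m_{3i-1}+m_{3i}.
\end{equation}
Using sums of three slopes lets the $x_i$ be equal, zero or singular while the marked points stay distinct.

\begin{defn}\label{def:classes}
A tuple $\bar a$ in a division ring lies in $\cD(M)$ if it is the marked tuple of a representation over some extension of the division ring generated by $\bar a$.

A tuple $\bar a\in M_c(\F)^n$ lies in $\cA(M)$ if some \emph{multiple} $\bar a\oplus\dots\oplus\bar a$ is the marked tuple of a multilinear representation over some extension of $\F$.
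\end{defn}

\subsection{Systems of equations}
A \emph{system} $\Sigma$ is a finite set of polynomial equations with integer coefficients in the noncommuting variables $\bar x$ and further auxiliary variables. A system may declare an element $t$ invertible, by means of a new variable $t'$ with $tt'=t't=1$. Define $\cD(\Sigma)$ and $\cA(\Sigma)$ as in Definition~\ref{def:classes}, with the $\bar x$-part of a solution in place of the marked tuple.

By (R1) and (R2), the normalized representations of a marked matroid are described by a system. Thus each pair $(\cD(M),\cA(M))$ has the form $(\cD(\Sigma),\cA(\Sigma))$.

\begin{defn}
A \emph{condition} is a quantifier-free formula in $0,1,+,-,\cdot,{}^{-1}$, read in division rings with $0^{-1}=0$. A class is \emph{effectively closed} if it consists of the tuples satisfying all members of a c.e.\ set of conditions.
\end{defn}

A finitely generated division ring has \emph{solvable word problem} if it is decidable which conditions its generators satisfy. A division ring is \emph{computable} if it has an enumeration $b_0,b_1,\dots$ for which the relations $b_i=b_j$, $b_i+b_j=b_k$ and $b_ib_j=b_k$ are decidable. The first property implies the second.

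\begin{defn}
A \emph{family} consists of an integer $c\ge1$, a finite presentation of a commutative ring $C$ (possibly the zero ring), and a tuple in $M_c(C)^n$. Its \emph{members} are the images of this tuple in $M_{cd}(\F)^n$ under the unital homomorphisms $C\to M_d(\F)$, for all fields $\F$ and all $d\geq 1$.

A class $\cA$ is \emph{effectively generated} if there is a computable sequence of families with the following property. A tuple lies in $\cA$ exactly when some multiple of it is conjugate, over an extension field, to a direct sum of members of these families.
\end{defn}

The members with $d=1$ are the points of a scheme of $c\times c$ matrix tuples. Allowing $d>1$ adds their direct sums and infinitesimal thickenings.

\begin{lemma}\label{lem:easy}
For every system $\Sigma$, the class $\cD(\Sigma)$ is effectively closed and the class $\cA(\Sigma)$ is effectively generated.
\end{lemma}

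\begin{proof}
Let $\Phi$ be the set of conditions on $\bar x$ that follow from $\Sigma$ in all division rings. It is c.e.\ by the completeness theorem, and it holds on $\cD(\Sigma)$. If $\bar a\notin\cD(\Sigma)$, then no solution of $\Sigma$ satisfies all the conditions true of $\bar a$. By compactness $\Sigma$ implies the negation of one of them, so $\bar a$ violates $\Phi$.

For each $c$, let $C_c$ be the commutative ring generated by the entries of generic $c\times c$ matrices, one for each variable, subject to $\Sigma$. The matrices for $\bar x$ define a family. Every member of it extends to a solution of $\Sigma$, and the $\bar x$-part of every solution of size $c$ is a member. Solutions are closed under conjugation and direct sums, so these families generate $\cA(\Sigma)$.
\end{proof}

\section{A von Staudt construction in general position}\label{sec:vs}

The construction of \cite{KPY23} produces a finite family of matroids, and a matrix solution need not give a representation of any of them. We need a version without these two features.

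For a coefficient ring $A$ and central indeterminates $\bar\lambda$, let $A(\bar\lambda)$ be the division ring of fractions of $A[\bar\lambda]$ if $A$ is a division ring, and $M_c(\F(\bar\lambda))$ if $A=M_c(\F)$. An element that is a monic polynomial in one of the indeterminates is a unit of $A(\bar\lambda)$.

\begin{prop}\label{prop:vs}
For every system $\Sigma$ there is a marked matroid $M$ such that, for every coefficient ring $A$:
\begin{enumerate}[(i)]
\item the marked tuple of any representation of $M$ over $A$ extends to a solution of $\Sigma$ in $A$;
\item the $\bar x$-part of any solution of $\Sigma$ in $A$ is the marked tuple of a representation of $M$ over some $A(\bar\lambda)$.
\end{enumerate}
In particular, $\cD(M)=\cD(\Sigma)$ and $\cA(M)=\cA(\Sigma)$.
\end{prop}

\subsection{Preparing the equations}
Let $x_1,\dots,x_N$ be all the variables of $\Sigma$, starting with $\bar x$. Substitute \eqref{eq:marked} for each of them, and put $m_0=1$. Each equation can now be written as
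\[
w_1+\dots+w_k=w'_1+\dots+w'_{k'},\qquad k,k'\ge1,
\]
where the terms are monomials in $m_1,\dots,m_{3N}$ with coefficient $1$. The empty monomial $1$ and repetitions are allowed.

We introduce \emph{length variables}. There is one, $L_w$, for each terminal segment $w$ of one of these monomials, including $w=1$. For each equation there are further length variables $c_0,\dots,c_k$ and $c'_0,\dots,c'_{k'}$, where $c'_0$ is the same variable as $c_0$ and $c'_{k'}$ is the same as $c_k$. Let $\Sigma'$ consist of:
\begin{itemize}
\item the \emph{product equations} $L_{m_hw}=m_hL_w$, and $L=m_0L$ for every length variable $L$;
\item the \emph{sum equations} $c_j=c_{j-1}+L_{w_j}$ and $c'_j=c'_{j-1}+L_{w'_j}$.
\end{itemize}
In a solution of $\Sigma'$ we have $L_w=wL_1$. So if $L_1$ is a unit, we obtain a solution of $\Sigma$.

Conversely, take a solution of $\Sigma$ in $A$. With new indeterminates $\lambda_i,\mu_i$, put
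\[
m_{3i-2}=\lambda_i,\qquad m_{3i-1}=\mu_i,\qquad m_{3i}=x_i-\lambda_i-\mu_i,\qquad L_1=1,
\]
and let each $c_0$ be a further new indeterminate. This determines a solution of $\Sigma'$ in which
\begin{equation}\label{eq:units}
\text{all length variables, all $m_h$, and all $m_h-m_{h'}$ with $h\neq h'$ are units.}
\end{equation}
Indeed, each of these is a product of elements that are, up to sign, monic in some indeterminate.

\subsection{The construction}
The \emph{affine} elements of $M$ form disjoint \emph{pieces}. We describe each piece by formal positions in the plane:
\begin{itemize}
\item for each length variable $L$, a horizontal \emph{segment} $\{(0,0),(L,0)\}$ and a vertical segment $\{(0,0),(0,L)\}$;
\item for each product equation $L'=m_hL$, a \emph{triangle} $\{(0,0),(L,0),(L,L')\}$;
\item for each sum equation $L''=L+L'$, a \emph{triple} $\{(0,0),(L,0),(L'',0)\}$.
\end{itemize}
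The legs of a triangle have formal lengths $L$ and $L'$. The three pairs in a triple have formal lengths $L$, $L'$ and $L''$. We \emph{link} each of these legs and pairs $(P_0,P_1)$ to the segment $(Q_0,Q_1)$ with the same direction and length variable, oriented so that formally $P_1-P_0=Q_1-Q_0$. Two pieces are joined by at most one link, because the three variables of a sum equation are distinct.

The elements \emph{at infinity} are $X$, $Y$, $S_0,\dots,S_{3N}$, and one element $V_\gamma$ for each link $\gamma$. The lines of $M$ with more than two points are:
\begin{enumerate}
\item the set of all elements at infinity;
\item each horizontal segment, horizontal leg or triple, together with $X$;
\item each vertical segment or vertical leg, together with $Y$;
\item the hypotenuse of the triangle for $L'=m_hL$, together with $S_h$;
\item the sets $\{P_0,Q_0,V_\gamma\}$ and $\{P_1,Q_1,V_\gamma\}$ for each link $\gamma$.
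\end{enumerate}
Any two of these share at most one element, so they define a simple matroid $M$ of rank $3$. We mark it using any affine element as $O$.

\begin{proof}[Proof of Proposition~\ref{prop:vs}(i)]
In a normalized representation, we may scale each affine element to the form $(1,P)$ with $P\in A^2$. Each element at infinity has the form $(0,d)$, and we call $d$ its direction. We scale so that $S_h$ has direction $(1,m_h)$ for all $h\le 3N$. If $P$ and $Q$ are collinear with an element of direction $d$, then $Q-P\in dA$.

Consider a link $\gamma$, and let $\omega$ be the direction of $V_\gamma$. We have $P_1-P_0=da$ and $Q_1-Q_0=da'$, where $d$ is $(1,0)$ or $(0,1)$. Also $P_i-Q_i\in\omega A$ for $i=0,1$, so $d(a-a')\in\omega A$. The vectors $d,\omega$ form an invertible matrix by (R1), and hence $a=a'$. Linked pairs therefore have equal lengths.

In a triangle with hypotenuse through $S_h$, the vertical leg is $m_h$ times the horizontal leg. The triangles with $h=0$ show that the two segments of each length variable have the same length. These lengths then satisfy all of $\Sigma'$. The length $L_1$ is a unit, because its horizontal segment together with $Y$ is a basis.
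\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vs}(ii)]
Take a solution of $\Sigma'$ satisfying \eqref{eq:units}. Place each piece $\alpha$ at its formal position translated by $\tau_\alpha$, a pair of new indeterminates. Give $X,Y,S_h$ the directions $(1,0),(0,1),(1,m_h)$, and give $V_\gamma$ the direction $P_0-Q_0=P_1-Q_1$. The columns on each line of $M$ lie in a submodule with two generators. So (R2) will follow from (R1) by counting dimensions.

Call a vector \emph{internal} if it is a right multiple, by a unit, of the direction of $X$, $Y$ or some $S_h$. Call it \emph{external of type $\{\alpha,\beta\}$} if it equals $\tau_\alpha-\tau_\beta+e$, where $\alpha\ne\beta$ and $e$ involves no $\tau$. Differences within a piece are internal. Differences between pieces, and the directions of the $V_\gamma$, are external.

Two vectors form an invertible $2\times2$ matrix in each of the following cases:
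\begin{enumerate}[(a)]
\item they are internal and belong to different elements at infinity;
\item one is internal and the other is external;
\item they are external of different types.
\end{enumerate}
Case (a) follows from \eqref{eq:units}. In cases (b) and (c), make a linear change of the indeterminates so that the second vector is $(s,t)+e$, where $s,t$ are indeterminates occurring neither in $e$ nor in the first vector. The first vector has a unit coordinate. The Schur complement of that coordinate is monic in $s$ or in $t$, and so is a unit.

Every basis of $M$ contains an affine element. Subtracting its column from the other affine columns reduces (R1) to the invertibility of a $2\times 2$ matrix. We go through the possibilities.

\emph{Three affine elements.} If they lie in one piece, they form a triangle and (a) applies. If they lie in two pieces, subtract an element of the piece containing two of them and use (b). If they lie in three pieces, use (c).

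\emph{One affine element.} Two distinct elements at infinity fall under (a), (b) or (c), since distinct links have distinct types.

\emph{Two affine elements.} One of (a), (b), (c) applies directly, unless the third element is $V_\gamma$ and $\gamma$ links the pieces of the two affine elements. In that case the element in the segment is some $Q_i$. The other is some $P\ne P_i$, since the three are not collinear. The vector $P-Q_i$ differs from the direction $P_i-Q_i$ of $V_\gamma$ by the internal vector $P-P_i$, so (b) applies after a column operation.

Finally, translate so that $O$ is the origin. The marked tuple is the given one.
\end{proof}

\section{A Higman embedding theorem for division rings}\label{sec:div}

\begin{theorem}\label{thm:higman}
Let $\Phi$ be a c.e.\ set of conditions on $\bar x$. There is a system $\Sigma$ such that a tuple $\bar a$ in a division ring $D$ satisfies $\Phi$ if and only if $\Sigma$ has a solution with $\bar x=\bar a$ in some division ring containing $D$.
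\end{theorem}

The idea is to carry out all computation in a module, and then to place the module inside a division ring. We use four known results. A group is called \emph{ordered} if it has a total order invariant under multiplication on both sides.

\begin{enumerate}
\item[(F1)] A finitely generated group with a c.e.\ set of defining relators embeds in a finitely presented group \cite{Hig61}.
\item[(F2)] Let $D$ be a division ring with prime field $k$, and let $D_k\langle v_i:i\in I\rangle$ be the ring obtained by freely adjoining variables that commute only with $k$. This ring is a free ideal ring. It therefore embeds in a universal division ring of fractions, to which each of its automorphisms extends uniquely \cite[Sections 4.5 and 5.4]{Coh95}.
\item[(F3)] Let an ordered group $H$ act on a division ring $U$. The formal series $\sum u_hh$ with well-ordered support, multiplied according to $hu=h(u)h$, form a division ring $U((H))$ \cite[Section 14]{Lam01}.
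\item[(F4)] A group whose defining relations all say that two generators commute can be ordered \cite{DT92}. This includes free groups.
\end{enumerate}

\subsection{Modules inside division rings}

\begin{lemma}\label{lem:realize}
Let $D$ be a division ring, and let an ordered group $H$ act by $D$-linear automorphisms on a left $D$-module $N$. There is a division ring $E$ containing $D$, containing $H$ as a multiplicative subgroup, and containing $N$ as a left $D$-submodule, such that $H$ commutes with $D$ and
\[
hvh^{-1}=h\cdot v\qquad(h\in H,\ v\in N).
\]
\end{lemma}

\begin{proof}
Let $k$ be the prime field. The group $H$ acts on the $D$-bimodule $N\otimes_kD$, and hence on its tensor ring $T$ over $D$, fixing $D$. If $(v_i)$ is a basis of $N$, then $T=D_k\langle v_i\rangle$. By (F2) the action extends to the universal division ring of fractions $U$ of $T$. Take $E=U((H))$, and embed $N$ by $v\mapsto v\otimes1$.
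\end{proof}

As a first application, any sequence can be coded by six elements. Define polynomials
\[
W_j=\bigl(\alpha\sigma^j\tau\sigma'^j\alpha'-\sigma^j\tau\sigma'^j\bigr)\varepsilon'\ \in\ \Z\langle\alpha,\alpha',\sigma,\sigma',\tau,\varepsilon'\rangle,\qquad j\geq0 .
\]

\begin{lemma}\label{lem:code}
For every sequence $b_0,b_1,\dots$ in a division ring $D$, the equations $W_j=b_j$ have a common solution in an extension of $D$.
\end{lemma}

\begin{proof}
Put $b_j=0$ for $j<0$. Let $N$ have a basis consisting of $\varepsilon$ and $\tau_j$ for $j\in\Z$. Let the free group on $\alpha,\sigma$ act on $N$, fixing $\varepsilon$, by
\[
\sigma\cdot\tau_j=\tau_{j+1},\qquad \alpha\cdot\tau_j=\tau_j+b_j\varepsilon .
\]
Apply Lemma~\ref{lem:realize}. Take $\tau=\tau_0$, and let the primed letters be inverses.
\end{proof}

\subsection{Infinitely many polynomial equations}

\begin{prop}\label{prop:poly}
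Let $F\subseteq\Z\langle z_1,\dots,z_m\rangle$ be c.e. There is a system in $\bar z$ and auxiliary variables such that:
\begin{enumerate}[(i)]
\item in every solution in a division ring, all $f\in F$ vanish at $\bar z$;
\item if all $f\in F$ vanish at a tuple $\bar z$ of nonzero elements of a division ring $D$, then $\bar z$ extends to a solution in an extension of $D$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{From polynomials to relators.} Let $\Lambda$ be the free group on $\Xi=\{\xi_1,\dots,\xi_m,\eta\}$. Given nonzero $z_1,\dots,z_m$ in a division ring $D$, let $\Lambda$ act $D$-linearly on the free left module $B=De_0\oplus De_1$ by
\begin{equation}\label{eq:action}
\xi_i\cdot e_0=z_ie_0,\qquad \xi_i\cdot e_1=e_1,\qquad \eta\cdot e_0=e_0,\qquad \eta\cdot e_1=e_1+e_0 .
\end{equation}
For a monomial $w=z_{i_1}\cdots z_{i_k}$, put $\hat w=\xi_{i_k}\cdots\xi_{i_1}$. Then $\hat w\cdot e_0=we_0$. So $\hat w\eta\hat w^{-1}$ fixes $e_0$ and sends $e_1$ to $e_1+we_0$. For $f=\sum_wn_ww$, put $r_f=\prod_w(\hat w\eta\hat w^{-1})^{n_w}$, with the factors in lexicographic order. Then
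\begin{equation}\label{eq:rf}
r_f\cdot e_0=e_0,\qquad r_f\cdot e_1=e_1+f(\bar z)e_0 .
\end{equation}

Let $\Gamma=\langle\Xi\mid r_f,\ f\in F\rangle$. By (F1), $\Gamma$ is a subgroup of a finitely presented group $G=\langle\Upsilon\mid R\rangle$, and we may assume $\Xi\subseteq\Upsilon$. Let $H$ be the group with generators $y$ and $\tilde y$ for $y\in\Upsilon$, and one more generator $c$, subject to
\[
[y_1,\tilde y_2]=1\quad(y_1,y_2\in\Upsilon),\qquad [c,x]=1\quad(x\in\Xi).
\]
It can be ordered by (F4).

\emph{The system.} The auxiliary variables are the generators of $H$ and three further variables $u,e_0,e_1$. The generators of $H$ and the variable $e_0$ are declared invertible. Writing $g\cdot v$ for $gvg^{-1}$, we impose:
\begin{enumerate}
\item the defining relations of $H$, and that its generators commute with every $z_i$;
\item the equations \eqref{eq:action};
\item $r\cdot u=u$ for $r\in R$, and $(y\tilde y)\cdot u=u$ for $y\in\Upsilon$;
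\item $c\cdot u=u+e_1$.
\end{enumerate}

\emph{Proof of \textup{(i)}.} Take a solution. For a word $g$ in $\Upsilon^{\pm1}$, let $\tilde g$ be the same word in the letters $\tilde y$. By (1) and (3), $g\tilde g$ fixes $u$, so $g^{-1}\cdot u=\tilde g\cdot u$. For $r\in R$ this gives
\[
(grg^{-1})\cdot u=(gr\tilde g)\cdot u=(g\tilde gr)\cdot u=u .
\]
Hence every word that is trivial in $G$ fixes $u$. In particular $r_f$ does, for $f\in F$. It also commutes with $c$, being a word in $\Xi^{\pm1}$. So $r_f$ fixes $c\cdot u-u=e_1$.

The $z_i$ are nonzero by (2), and the division subring they generate commutes with $H$. The computation \eqref{eq:rf} is therefore valid for the elements $e_0,e_1$ of our solution. It gives $f(\bar z)e_0=0$, and so $f(\bar z)=0$.

\emph{Proof of \textup{(ii)}.} By \eqref{eq:rf}, the action of $\Lambda$ on $B$ factors through $\Gamma$. Let $N=D[G]\oplus B$, where $D[G]$ is the free left $D$-module on $G$. We let the generators of $H$ act as follows.

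On $D[G]$, the generator $y$ acts by $g\mapsto yg$ and $\tilde y$ acts by $g\mapsto gy^{-1}$. On $B$, the elements of $\Xi$ act by \eqref{eq:action}, while the other $y$ and all $\tilde y$ act trivially. Then each $y_1$ commutes with each $\tilde y_2$.

Define a $D$-linear map $\theta\colon D[G]\to B$ by
\[
\theta(g)=\begin{cases}g\cdot e_1&\text{if }g\in\Gamma,\\ 0&\text{if }g\in G\setminus\Gamma.\end{cases}
\]
It satisfies $\theta(xg)=x\cdot\theta(g)$ for $x\in\Xi$. So the automorphism $c\cdot(v,b)=(v,b+\theta(v))$ of $N$ commutes with $\Xi$, and we have an action of $H$.

Let $u\in D[G]$ be the identity element of $G$. Then (2), (3) and (4) hold in the module $N$. By Lemma~\ref{lem:realize}, the whole system has a solution in an extension of $D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:higman}}
Over a division ring, each condition is equivalent to the solvability of a system in that same division ring. To see this, replace each term $t^{-1}$ by a new variable $y$ with $tyt=t$ and $yty=y$. Put the result in conjunctive normal form. Replace each inequation $t\neq0$ by $ty=1$ with $y$ new, and each disjunction of equations $t_i=0$ by $\prod_it_i=0$.

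Do this for all conditions in $\Phi$, using disjoint sets of new variables, numbered $y_0,y_1,\dots$ as they appear. Substitute $W_j$ for $y_j$. We obtain a c.e.\ set of polynomials in $\bar x$ and six more variables. By Lemma~\ref{lem:code}, a tuple $\bar a$ in $D$ satisfies $\Phi$ if and only if it extends to a common zero of these polynomials in an extension of $D$.

Next, write each of these $n+6$ variables as a difference of two new variables $z_i$. This gives a c.e.\ set $F$. Every element $a$ of a division ring is a difference of nonzero elements in an extension, namely $(a+\lambda)-\lambda$. So we may take for $\Sigma$ the system of Proposition~\ref{prop:poly} for $F$, together with the equations expressing $\bar x$ through $\bar z$. \qed

\section{Infinite disjunctions of matrix equations}\label{sec:mat}

\begin{theorem}\label{thm:matrix}
Let $\Sigma_0,\Sigma_1,\dots$ be a computable sequence of systems. There is a system $\Sigma$ such that, over every field:
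\begin{enumerate}[(i)]
\item the $\bar x$-part of any matrix solution of $\Sigma$ is conjugate to a direct sum of tuples, each of which extends to a solution of some $\Sigma_j$;
\item if a tuple extends to a matrix solution of some $\Sigma_j$, then a multiple of it extends to a solution of $\Sigma$.
\end{enumerate}
\end{theorem}

The system $\Sigma$ will describe a machine that evaluates the equations of $\Sigma_0,\Sigma_1,\dots$ in turn, and may stop only after a system that is satisfied. Finite dimensionality will force it both to start and to stop.

\subsection{A system with no matrix solution}
The next lemma plays the role that $\mathrm{BS}(2,3)$ plays in \cite[Section 6]{KPY23}. Let $\Omega$ be the system saying that $\alpha$, $\beta$ and $\zeta\alpha-\alpha\zeta$ are invertible, that $\zeta\alpha^2=\alpha^2\zeta$, and that
\begin{equation}\label{eq:omega}
\beta\alpha\beta^{-1}-\alpha^2=0 .
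\end{equation}

\begin{lemma}\label{lem:omega}
\begin{enumerate}[(i)]
\item $\Omega$ has no solution in a nonzero finite-dimensional algebra over a field.
\item $\Omega$ has a solution in an extension of any division ring.
\item For every field and every $m\ge1$, there are $2m\times2m$ matrices satisfying all of $\Omega$ except \eqref{eq:omega}, for which $\beta\alpha\beta^{-1}-\alpha^2$ has rank $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The centralizer of $\alpha$ is contained in that of $\alpha^2$. The two are conjugate, so they have the same dimension and coincide. Thus $\zeta\alpha-\alpha\zeta=0$, which is not invertible.

(ii) The group $H=\langle\alpha,\beta\mid\beta\alpha\beta^{-1}=\alpha^2\rangle=\Z[\frac12]\rtimes\Z$ is ordered lexicographically. Apply Lemma~\ref{lem:realize} to the permutation module on $H/\langle\alpha^2\rangle$, and let $\zeta$ be the trivial coset. It is fixed by $\alpha^2$ but not by $\alpha$.

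(iii) Let $\alpha$ permute a basis cyclically, and let $\zeta$ project onto the basis vectors of even index. Then $\zeta$ commutes with $\alpha^2$, and $\zeta\alpha-\alpha\zeta$ is a signed permutation matrix. The permutation $\alpha^2$ has two cycles. Multiplying it by a transposition that joins them gives a conjugate $\beta\alpha\beta^{-1}$ of $\alpha$, and changes the matrix by rank $1$.
\end{proof}

\subsection{The machine}
We first give all the $\Sigma_j$ the same variables. Suppose $\Sigma_j$ has auxiliary variables $y_0,\dots,y_{r-1}$, with $r\geq1$. Substitute
\[
y_i\ \longmapsto\ \sum_{k=0}^{r-1}\sigma^k\varepsilon\sigma^{r-i}\,y\,\sigma^i\varepsilon\sigma^{r-k}.
\]
A solution of the new system gives a solution of the old one on the same space. Conversely, a solution of the old system on a space $W$ gives a solution of the new one on $W^{\oplus r}$: let $\sigma$ shift the summands cyclically, let $\varepsilon$ project onto summand $0$, and let $y=y_0\oplus\dots\oplus y_{r-1}$.

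We may thus regard every $\Sigma_j$ as a finite set of polynomials in the fixed variables $\bar g=(\bar x,\sigma,\varepsilon,y)$.

Consider two registers $Z,T$ with values in $\Z\langle\bar g\rangle$, initially $Z=1$ and $T=0$. We use the following instructions:
\begin{itemize}
\item replace $(Z,T)$ by $(g_iZ,T)$, or by $(1,T\pm Z)$;
\item \textsf{test}, which replaces $(Z,T)$ by $(Z,0)$;
\item \textsf{end} and \textsf{wait}, which leave the registers unchanged.
\end{itemize}
\emph{Block $j$} computes each polynomial of $\Sigma_j$ in the register $T$, following each by \textsf{test}, and closes with \textsf{end}. The concatenation of the blocks is a computable sequence of instructions.

A deterministic queue automaton can simulate a Turing machine, by keeping the tape in its queue and rotating it. So there is such an automaton that runs forever and emits this sequence, padded with \textsf{wait}.

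We fix notation for it. There are finitely many states $q$ and letters $a$. Each pair $\kappa=(q,a)$ determines a next state $\delta(\kappa)$, a word $w(\kappa)$ and an instruction $o(\kappa)$. The queue starts with one letter and is never empty. At time $t\geq0$ the automaton is in state $q_t$ and removes the first letter $a_t$. Writing $\kappa_t=(q_t,a_t)$, it appends $w(\kappa_t)$, executes $o(\kappa_t)$, and passes to the state $\delta(\kappa_t)$. With $p_0=1$ and $p_{t+1}=p_t+|w(\kappa_t)|$, we have
\[
w(\kappa_t)=a_{p_t}\cdots a_{p_{t+1}-1},\qquad p_t>t .
\]
Let $Z_t,T_t$ be the register values just before step $t$. Write $(\varphi_\kappa(Z,T),\psi_\kappa(Z,T))$ for the pair with which $o(\kappa)$ replaces $(Z,T)$. The times are partitioned into consecutive blocks, each closing with its \textsf{end}.

\subsection{The system}
The variables of $\Sigma$ are $\bar g$, two variables $Z,T$, and the \emph{control variables}. These are $e,h,h^*,\mu,\ell,\nu,\gamma,\gamma'$, one $s_\kappa$ for each pair $\kappa$, and the variables of $\Omega$, including the inverses. Put $s_{q*}=\sum_as_{(q,a)}$ and $s_{*a}=\sum_qs_{(q,a)}$. The equations are as follows.
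\begin{enumerate}
\item[(C0)] Every control variable commutes with every $g_i$.
\item[(C1)] The $s_\kappa$ are orthogonal idempotents with sum $1$. Also $e^2=e$, $s_{\kappa_0}e=e$ and $\mu e=he$.
\item[(C2)] For each $\kappa$, with $w(\kappa)=b_0\cdots b_{k-1}$,
\[
s_{\delta(\kappa)*}hs_\kappa=hs_\kappa,\qquad \mu hs_\kappa=h^k\mu s_\kappa,\qquad s_{*b_i}h^i\mu s_\kappa=h^i\mu s_\kappa\quad(0\le i<k).
\]
\item[(C3)] $Ze=e$ and $Te=0$. For each $\kappa$, $Zhs_\kappa=h\varphi_\kappa(Z,T)s_\kappa$ and $Ths_\kappa=h\psi_\kappa(Z,T)s_\kappa$.
\item[(C4)] $h^*h=1-\ell$, $h^*e=0$ and $eh=0$.
\item[(C5)] $\ell\nu=\ell$. If $o(\kappa)\ne\textsf{end}$, then $\ell s_\kappa=0$ and $\nu hs_\kappa=h\nu s_\kappa$. If $o(\kappa)=\textsf{test}$, then $\nu Ts_\kappa=0$.
\item[(C6)] The equations of $\Omega$, with \eqref{eq:omega} replaced by $\beta\alpha\beta^{-1}-\alpha^2=\gamma e\gamma'$.
\end{enumerate}
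Informally, $h$ advances time, $e$ and $\ell$ mark the first and last moments, $\nu$ marks the last block, and $\mu$ leads from the front of the queue to its back.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}(ii)]
Let $\bar g$ solve $\Sigma_j$ on a space $W$, and let $N$ be the last time of block $j$. Let $C$ have basis $v_0,\dots,v_N$, and put $v_t=0$ for all other $t$. For $0\le t\le N$ define
\[
hv_t=v_{t+1},\qquad h^*v_t=v_{t-1},\qquad \mu v_t=v_{p_t}.
\]
Let $e$, $\ell$, $\nu$ and $s_\kappa$ be the coordinate projections onto the $v_t$ with $t=0$, with $t=N$, with $t$ in block $j$, and with $\kappa_t=\kappa$, respectively.

On $W\otimes C$, let $\bar g$ act on the first factor and these operators on the second. Let $Z$ and $T$ act on $W\otimes v_t$ as $Z_t(\bar g)$ and $T_t(\bar g)$. Then (C0)--(C5) hold by inspection. The last equation of (C5) holds because $\bar g$ solves $\Sigma_j$.

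Now replace $C$ by $C\oplus C$. Since $e\neq0$, every operator of rank $1$ on $C\oplus C$ has the form $\gamma e\gamma'$. So Lemma~\ref{lem:omega}(iii) supplies operators on $C\oplus C$ satisfying (C6).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}(i)]
Take a solution on a finite-dimensional space $V$, and put $u_t=h^te$. We claim that for all $t$,
\begin{equation}\label{eq:run}
s_{\kappa_t}u_t=u_t,\qquad \mu u_t=u_{p_t},\qquad Zu_t=Z_t(\bar g)u_t,\qquad Tu_t=T_t(\bar g)u_t .
\end{equation}
For $t=0$ this follows from (C1) and (C3). Suppose it holds up to time $t$. Since $u_{t+1}=hs_{\kappa_t}u_t$, the last three equations at time $t+1$ follow from (C0), (C2) and (C3). Also $s_{q_{t+1}*}u_{t+1}=u_{t+1}$ by (C2).

Because $p_{t+1}>t+1$, we can write $t+1=p_{t'}+i$ with $t'\le t$ and $0\le i<|w(\kappa_{t'})|$. Then $u_{t+1}=h^i\mu s_{\kappa_{t'}}u_{t'}$, so (C2) gives $s_{*a_{t+1}}u_{t+1}=u_{t+1}$. As $s_{(q,a)}=s_{q*}s_{*a}$, this completes the induction.

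By (C5), $\ell u_t=0$ unless $t$ is the last time $t_j$ of some block $j$. Let $f\in\Sigma_j$, and let $t$ be a time in block $j$ at which $f$ is tested, so that $T_t=f$. By (C0), (C5) and \eqref{eq:run},
\begin{equation}\label{eq:kill}
f(\bar g)\,\ell u_{t_j}=f(\bar g)\,\ell\nu h^{t_j-t}u_t=\ell h^{t_j-t}\nu f(\bar g)u_t=\ell h^{t_j-t}\nu Ts_{\kappa_t}u_t=0 .
\end{equation}

Let $B\subseteq\operatorname{End}(V)$ be the unital algebra generated by the control variables. Let $J_j$ be the two-sided ideal of $B$ generated by $\ell u_{t_j}$. Since $\bar g$ commutes with $B$, equation \eqref{eq:kill} gives $f(\bar g)J_j=0$ for all $f\in\Sigma_j$.

We show that $\sum_jJ_j=B$. In the quotient $\bar B=B/\sum_jJ_j$, all $\ell u_t$ vanish, so $h^*u_{t+1}=u_t$ by (C4). Using (C4) again, $e(h^*)^ku_t$ equals $e$ if $k=t$, and $0$ otherwise. If $e\ne0$ in $\bar B$, the infinitely many elements $u_t$ are therefore linearly independent, which is impossible. So $e=0$ in $\bar B$. Now (C6) gives a solution of $\Omega$ in $\bar B$, and $\bar B=0$ by Lemma~\ref{lem:omega}(i).

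Write $1$ as a sum of orthogonal primitive idempotents $\pi_i$ of $B$. Each ring $\pi_iB\pi_i$ is local and is the sum of its ideals $\pi_iJ_j\pi_i$. One of these must be the whole ring, so $\pi_i\in J_j$ for some $j$. The subspace $\pi_iV$ is invariant under $\bar g$, and on it $\bar g$ solves $\Sigma_j$. The decomposition $V=\bigoplus_i\pi_iV$ is the one required.
\end{proof}

\section{Universality and its consequences}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
Necessity is Lemma~\ref{lem:easy}. For sufficiency, Proposition~\ref{prop:vs} shows that it is enough to find a system $\Sigma$ with $\cD(\Sigma)=\cD$ and $\cA(\Sigma)=\cA$.

Theorem~\ref{thm:higman} gives a system $\Sigma_{\cD}$ with $\cD(\Sigma_{\cD})=\cD$. Add to it the equations of $\Omega$ in new variables. By Lemma~\ref{lem:omega} this does not change $\cD(\Sigma_{\cD})$, and the system now has no matrix solution.

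Next take a sequence of families generating $\cA$. For the $j$-th family, let $\Sigma_j$ consist of a finite presentation of the ring $M_c(C)$ and the equations identifying $\bar x$ with the given tuple. Every unital homomorphism from $M_c(C)$ to a matrix ring over $\F$ is conjugate to one induced by a homomorphism $C\to M_d(\F)$. So the $\bar x$-parts of the solutions of $\Sigma_j$ are exactly the conjugates of members of the family.

Theorem~\ref{thm:matrix} now gives a system $\Sigma_{\cA}$ with $\cA(\Sigma_{\cA})=\cA$. Add to it the equations $v^2=0$ and $vv'+v'v=1$ in new variables. These are solvable in matrices of any even size, so $\cA(\Sigma_{\cA})$ does not change. The system now has no solution in a division ring.

Give the two systems disjoint auxiliary variables, and write their equations in the form $f=0$. Let $\Sigma$ say that a new variable $\pi$ is an idempotent commuting with all variables, and that
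\[
(1-\pi)f=0\quad(f\in\Sigma_{\cD}),\qquad \pi f=0\quad(f\in\Sigma_{\cA}).
\]
In a division ring $\pi$ is $0$ or $1$, and $\pi=1$ is impossible. In a matrix solution, the image of $1-\pi$ carries a solution of $\Sigma_{\cD}$, so $\pi=1$. Hence $\Sigma$ is equivalent to $\Sigma_{\cD}$ over division rings and to $\Sigma_{\cA}$ over matrix rings. \qed

\subsection{Proof of Theorem \ref{thm:force}}
Let $K=\{b_0,b_1,\dots\}$ be computable. Let $\Phi$ consist of all equations $b_i=b_j$, $b_i+b_j=b_k$, $b_ib_j=b_k$ and inequations $b_i\ne b_j$ true in $K$, with each $b_j$ replaced by the polynomial $W_j$. This is a c.e.\ set of conditions on six variables. By Lemma~\ref{lem:code}, it is satisfied in an extension of $K$. For any tuple satisfying $\Phi$, the map $b_j\mapsto W_j$ is an embedding of $K$.

Choose $M$ by Theorem~\ref{thm:main}, with $\cD(M)$ the class defined by $\Phi$. Then $M$ is representable over some division ring $D$, and every such $D$ contains a copy of $K$. This proves (2).

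Let $E$ be an existentially closed division ring of the same characteristic. Any two division rings of the same characteristic embed in a common one \cite[Section 5.3]{Coh95}. So $M$ is representable over an extension of $E$. Representability is an existential statement, so $M$ is representable over $E$, and $K$ embeds in $E$. This proves (3).

Now let $K$ be generated by a finite tuple $\bar a$. The implication (3)$\Rightarrow$(1) is the theorem of Macintyre \cite{Mac72}. Suppose (2) holds, and let $\mathcal T$ be the first-order theory of division rings over which $M$ is representable. It is consistent and finitely axiomatized. The set of conditions true of $\bar a$ is realized in every model of $\mathcal T$. By the omitting types theorem, a single formula $\chi(\bar x)$ consistent with $\mathcal T$ implies all of them modulo $\mathcal T$. To decide whether $\bar a$ satisfies a condition, enumerate the consequences of $\mathcal T$ and $\chi$ until the condition or its negation appears. This proves (1). \qed

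\subsection{Proof of Corollary \ref{cor:examples}}
For (1), take disjoint c.e.\ sets $P_0,P_1\subseteq\mathbb N$ that no decidable set separates. Let $\cD(M)$ be defined by $W_j=0$ for $j\in P_0$ and $W_j=1$ for $j\in P_1$. This class is nonempty by Lemma~\ref{lem:code}, so $M$ is skew-linear. A representation over a computable division ring would make $\{j:W_j=0\}$ a decidable separating set.

For (2), define $\cD$ by the conditions $x\neq k$ for $k\notin Q$. Generate $\cA$ by the families with $c=1$, $C=\Z$ and $x=k$ for $k\in P$. A family with $C=0$ is listed whenever the enumeration of $P$ produces nothing. Now apply Theorem~\ref{thm:main}. \qed

\begin{rmrk}
Theorem~\ref{thm:force} controls a division subring of the coordinates of a representation, but not all of the coordinates. We do not know whether $M$ can be chosen so that all its skew-linear representations agree up to projective equivalence and isomorphism of the division rings generated by their coordinates. This would be the counterpart, for division rings, of the Boone--Higman conjecture.
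\end{rmrk}

\end{document}
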